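\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\cB}{\mathcal B}
\newcommand{\sL}{\mathscr L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Slow Flows and Slow Manifolds by Residual Estimates]
{Slow Flows and Slow Manifolds in Infinite Dimensions by Residual Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hummel and Kuehn proved that solutions of a semilinear fast-slow system on Banach spaces stay close to the slow flow and that, given a spectral gap, the system has a two-parameter family of slow manifolds. We give short proofs of both results. The variation of constants map is a contraction uniformly in $\eps$, so it is enough to insert a trial function and bound its residual. No Gronwall inequality is used, and the hypothesis on the fast nonlinearity is weakened. One endpoint case of the original hypotheses is left out, and we show by an example that the approximation theorem is false there.
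\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fast-slow system
\begin{equation}\label{eq:full}
\begin{aligned}
\eps\partial_tu^\eps&=Au^\eps+f(u^\eps,v^\eps),& u^\eps(0)&=u_0,\\
\partial_tv^\eps&=Bv^\eps+g(u^\eps,v^\eps),& v^\eps(0)&=v_0,
\end{aligned}
\end{equation}
in which $A$ and $B$ generate $C_0$-semigroups on Banach spaces $X$ and $Y$, and $f,g$ are Lipschitz. For $\eps=0$ the first equation is a constraint. It defines the critical manifold $S_0=\{u=h^0(v)\}$, on which the second equation generates the slow flow
\begin{equation}\label{eq:slow}
u^0=h^0(v^0),\qquad \partial_tv^0=Bv^0+g(u^0,v^0),\qquad v^0(0)=v_0.
\end{equation}
For ordinary differential equations with attracting $S_0$, Tikhonov \cite{Ti} showed that \eqref{eq:slow} describes the solutions of \eqref{eq:full} after an initial layer, and Fenichel \cite{Fe} showed that compact pieces of $S_0$ persist as slow manifolds.

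If $B$ is unbounded, then \eqref{eq:full} is not a small perturbation of its singular limit in the sense of the persistence theory of Bates, Lu and Zeng \cite{BLZ}. Menon and Haller \cite{MH} overcame this for the Maxwell--Bloch equations. The general theory is due to Hummel and Kuehn \cite{HK}. Their approximation theorem \cite[Theorem 4.13]{HK} passes through two intermediate fast equations. It rests on four estimates for the fast equation, a singular Gronwall lemma and several bounds for incomplete gamma integrals. The scheme with two intermediate equations is also used for fast reactions in \cite{KS,KLS}. The slow manifold construction has since been adapted to thin domains \cite{KS2} and to artificial spectral gaps \cite{KS3}. For adaptive networks, its estimates are shortened in \cite{KMS} by a change of variables.

We reprove the abstract results of \cite{HK}:
\begin{itemize}
\item Solutions of \eqref{eq:full} are approximated by the slow flow plus an initial layer, with the norms and rates of \cite{HK}; see Theorem~\ref{thm:main}. Only pointwise Lipschitz conditions are needed.
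\item Under the gap condition of \cite{HK} there are invariant manifolds $S_{\eps,\zeta}$ close to $S_0$. They attract exponentially, and they are $C^1$ if $f$ and $g$ are; see Section~\ref{sec:manifolds}.
\item The hypotheses of \cite{HK} formally allow a regularity exponent $\delta_X$ to vanish, although the proof there contains the factor $\Gamma(\delta_X)$. We cover $\delta_X=0$ for bounded $A$, which is the case used in \cite{HK}. For unbounded $A$ the statement fails; see Section~\ref{sec:example}.
\end{itemize}

The simplification comes from one observation. The contraction that gives existence of solutions in \cite[Proposition 4.9]{HK} works with a weight and a contraction constant that are independent of $\eps$. It therefore already contains the stability estimate for the coupled system. What remains is to bound the residual of the approximation, which takes one integration by parts and one scalar integral. The same principle gives the distance of $S_{\eps,\zeta}$ to $S_0$, its smoothness, its invariance and its attractivity. In particular, the last two are obtained without differentiating the manifold.

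The individual tools are known. Exponential weights go back to Bielecki \cite{Bi}, and inequality \eqref{eq:res} below is the usual error bound for contractions; see \cite{Pa}. The extended slow flow, the integration by parts, the splitting of $Y$ and the associated Lyapunov--Perron map are taken from \cite{HK}. Using two weights to prove smoothness is a standard device for center manifolds \cite{VG}. Our attraction argument is related to the tracking proofs for inertial manifolds, which also continue a forward solution to negative times \cite{Ze}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:general} proves the approximation theorem and Section~\ref{sec:manifolds} treats slow manifolds. The endpoint example is given in Section~\ref{sec:example}, and Section~\ref{sec:outlook} is a brief outlook. All statements and numbers quoted from \cite{HK} refer to its arXiv version of August 2020.

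\section{Preliminaries}\label{sec:prelim}

\subsection{Scales of Spaces}
Let $(X_\alpha)$ and $(Y_\alpha)$ be the interpolation-extrapolation scales of $A$ and $B$, up to equivalent norms \cite[Chapter V]{Am}. Thus $X_0=X$, $X_1=D(A)$, and $X_\alpha$ embeds continuously into $X_{\alpha'}$ for $\alpha\ge\alpha'$, and likewise for $Y$. Our $A$ is invertible, and $A^{-1}\in\cB(X_{\alpha-1},X_\alpha)$. If $A$ is bounded, all $X_\alpha$ coincide. We abbreviate
\[
|x|=\|x\|_{X_1},\qquad |y|=\|y\|_{Y_1},\qquad |(x,y)|=|x|+|y|.
\]
Let $\psi$ be continuous in $Y$. A \emph{strict solution} of $\partial_tv=Bv+\psi$ is one that is continuous in $Y_1$ and $C^1$ in $Y$. A continuous $Y_1$-valued function $v$ is a strict solution if and only if it satisfies the variation of constants formula. One direction follows by differentiating $s\mapsto\e^{(t-s)B}v(s)$. Conversely, the formula gives $v$ the continuous right derivative $Bv+\psi$. The same applies to $A/\eps$.

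\subsection{Weights and Residuals}
Let $J=[0,\infty)$ or $J=(-\infty,0]$. For a Banach space $E$ and $\eta\in\R$, let $C_\eta(E)$ be the Banach space of continuous $\phi\colon J\to E$ with
\[
\|\phi\|_{\eta,E}:=\sup_{t\in J}\e^{-\eta t}\|\phi(t)\|_E<\infty .
\]
We omit the index $E$ if it is $X_1$, $Y_1$ or $X_1\times Y_1$.

If $\sL$ is a contraction with constant $q<1$ and fixed point $z^*$, then $\|z-z^*\|\le\|z-\sL z\|+q\|z-z^*\|$, so
\begin{equation}\label{eq:res}
\|z-z^*\|\le\frac{\|z-\sL z\|}{1-q}.
\end{equation}
We call $z-\sL z$ the \emph{residual} of $z$.

\section{General Fast-Slow Systems}\label{sec:general}

\subsection{Assumptions}\label{sec:ass}
Let $\gamma,\delta_Y\in(0,1]$ and $\delta_X\in[0,1]$, with $\delta_X>0$ unless $A$ is bounded. We assume the following.
\begin{enumerate}[(i)]
\item There are $M_A,M_B,C_A,C_B>0$, $\omega_A<0$ and $\omega_B\in\R$ such that, for $t>0$ and $\alpha\in\{\gamma,\delta_X\}$,
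\begin{align*}
\|\e^{tA}\|_{\cB(X_1)}&\le M_A\e^{\omega_At},&
\|\e^{tA}\|_{\cB(X_\alpha,X_1)}&\le C_At^{\alpha-1}\e^{\omega_At},\\
\|\e^{tB}\|_{\cB(Y_1)}&\le M_B\e^{\omega_Bt},&
\|\e^{tB}\|_{\cB(Y_{\delta_Y},Y_1)}&\le C_Bt^{\delta_Y-1}\e^{\omega_Bt}.
\end{align*}
\item The maps $f\colon X_1\times Y_1\to X_\gamma$ and $g\colon X_1\times Y_1\to Y_{\delta_Y}$ vanish at the origin and have Lipschitz constants $L_f,L_g>0$. Moreover, on $X_1\times Y_1$,
\begin{equation}\label{eq:weaklip}
\|f(x,y)-f(\tilde x,\tilde y)\|_{X_{\delta_X-1}}
\le L_f\big(\|x-\tilde x\|_{X_{\delta_X}}+\|y-\tilde y\|_Y\big).
\end{equation}
\item $L_f\|A^{-1}\|_{\cB(X_\gamma,X_1)}<1$ and $L_f\|A^{-1}\|_{\cB(X_{\delta_X-1},X_{\delta_X})}<1$.
\item There is $\omega_f\in(\omega_A,0)$ with $a(\omega_f)<1$, where
\[
a(\omega):=L_fC_A\Gamma(\gamma)(\omega-\omega_A)^{-\gamma}\qquad(\omega>\omega_A).
\]
\end{enumerate}
Unless stated otherwise, $C$ denotes constants that depend only on these data.

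\begin{remark}
Conditions (i)--(iv) follow from those of \cite[Section 4.3]{HK}, where $\gamma$ is called $\gamma_X$. Two points need comment.

First, \cite{HK} assumes $\omega_f<0$, where $\omega_f>\omega_A+C_AL_f$ if $\gamma=1$, and $\omega_f=\omega_A+(2C_AL_f\gamma^{\gamma-1})^{1/\gamma}$ if $\gamma<1$. In the former case $a(\omega_f)<1$ is immediate. In the latter, $a(\omega_f)=\Gamma(1+\gamma)/(2\gamma^\gamma)\le\e^{1/\e}/2<1$. So (iv) holds with the same $\omega_f$.

Second, \cite{HK} assumes \eqref{eq:weaklip} for paths, in the norms of $C^1([0,t];\,\cdot\,)$, and we keep only the case of constant paths. This is a real gain: a scalar composition operator that is globally Lipschitz on $C^1$ must be affine, by a theorem of Matkowski recalled in \cite{MMM}.
\end{remark}

\subsection{The Fast Equation}
By (iii), the map $x\mapsto-A^{-1}f(x,y)$ is a contraction of $X_1$ for each $y\in Y_1$. Its fixed point is $h^0(y)$, and $h^0(0)=0$. Subtract the equations for $h^0(y)$ and $h^0(\tilde y)$, apply either Lipschitz bound for $f$, and absorb the first term by (iii). This gives a constant $L_h$ with
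\begin{equation}\label{eq:h}
|h^0(y)-h^0(\tilde y)|\le L_h|y-\tilde y|,\qquad
\|h^0(y)-h^0(\tilde y)\|_{X_\beta}\le L_h\|y-\tilde y\|_Y .
\end{equation}
Here $\beta:=\delta_X$ if $\delta_X>0$. If $\delta_X=0$, then $A$ is bounded and we may take $\beta:=\gamma$.

Define
\[
K_A\phi(t)=\frac1\eps\int_{\inf J}^t\e^{(t-s)A/\eps}\phi(s)\dd s,\qquad
K_B\psi(t)=\int_{\inf J}^t\e^{(t-s)B}\psi(s)\dd s .
\]
Let $\alpha\in\{\gamma,\beta\}$. Assumption (i) and the identity $\int_0^\infty r^{\alpha-1}\e^{-\lambda r}\dd r=\Gamma(\alpha)\lambda^{-\alpha}$ yield
\begin{equation}\label{eq:K}
\|K_A\phi\|_\eta\le\frac{C_A\Gamma(\alpha)}{(\eps\eta-\omega_A)^\alpha}\|\phi\|_{\eta,X_\alpha},\qquad
\|K_B\psi\|_\eta\le\frac{C_B\Gamma(\delta_Y)}{(\eta-\omega_B)^{\delta_Y}}\|\psi\|_{\eta,Y_{\delta_Y}}
\end{equation}
for $\eps\eta>\omega_A$ and $\eta>\omega_B$, respectively. By dominated convergence, $K_A\phi$ and $K_B\psi$ are continuous in $X_1$ and $Y_1$.

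The next lemma says that a curve on $S_0$ solves the integrated fast equation up to $O(\eps)$.

\begin{lemma}\label{lem:key}
Let $\eps\eta>\omega_A$, let $v\in C_\eta(Y_1)$ with $\partial_tv\in C_\eta(Y)$, and let $\phi=h^0(v)$. Put
\[
R(t)=\phi(t)-\e^{tA/\eps}\phi(0)-K_Af(\phi,v)(t),
\]
where the middle term is omitted if $J=(-\infty,0]$. Then
\[
\|R\|_\eta\le C\eps\,(\eps\eta-\omega_A)^{-\beta}\|\partial_tv\|_{\eta,Y}.
\]
\end{lemma}

\begin{proof}
Since $\phi$ need not be differentiable, we use the averages $\phi_\tau(t)=\tau^{-1}\int_t^{t+\tau}\phi(s)\dd s$ with $\tau\in J\setminus\{0\}$. They are $C^1$ in $X_1$. Integrating the derivative of $s\mapsto\e^{(t-s)A/\eps}\phi_\tau(s)$ in $X$ gives
\[
\phi_\tau(t)-\e^{tA/\eps}\phi_\tau(0)+K_A(A\phi_\tau)(t)=\eps K_A(\partial_t\phi_\tau)(t).
\]
If $J=(-\infty,0]$, the middle term is replaced by the boundary term at $-\infty$, which vanishes because $\eps\eta>\omega_A$. We have $\partial_t\phi_\tau=(\phi(\cdot+\tau)-\phi)/\tau$, so \eqref{eq:h} gives
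\[
\|\partial_t\phi_\tau\|_{\eta,X_\beta}\le L_h\e^{|\eta\tau|}\|\partial_tv\|_{\eta,Y}.
\]
Estimate the right-hand side of the identity by \eqref{eq:K} with $\alpha=\beta$, and let $\tau\to0$. Since $A\phi=-f(\phi,v)\in C_\eta(X_\gamma)$, the left-hand side tends to $R(t)$ in $X_1$ by dominated convergence.
\end{proof}

\subsection{Well-posedness and the Extended Slow Flow}
Let $J=[0,\infty)$ and $(u_0,v_0)\in X_1\times Y_1$. The \emph{extended slow flow} of \cite{HK} is the pair $(u^{\eps,0},v^0)$, where $(u^0,v^0)$ solves \eqref{eq:slow} and
\[
\eps\partial_t\big[u^{\eps,0}+A^{-1}f(u^0,v^0)\big]=Au^{\eps,0}+f(u^{\eps,0},v^0),\qquad u^{\eps,0}(0)=u_0 .
\]
Because $A^{-1}f(u^0,v^0)=-u^0$, this says that $u^{\eps,0}=u^0+w$, where the initial layer $w$ solves
\begin{equation}\label{eq:layer}
\eps\partial_tw=Aw+f(u^0+w,v^0)-f(u^0,v^0),\qquad w(0)=w_0:=u_0-h^0(v_0).
\end{equation}

Since $a(0)<a(\omega_f)<1$, we can fix $\mu>\max\{0,\omega_B\}$, \emph{independently of $\eps$}, so large that
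\[
\kappa:=a(0)+2(1+L_h)b<1,\qquad\text{where } b:=L_gC_B\Gamma(\delta_Y)(\mu-\omega_B)^{-\delta_Y}.
\]

\begin{proposition}\label{prop:wp}
For every $\eps>0$, the map
\[
\sL(u,v)=\big(\e^{\cdot A/\eps}u_0+K_Af(u,v),\ \e^{\cdot B}v_0+K_Bg(u,v)\big)
\]
is a $\kappa$-contraction of $C_\mu(X_1\times Y_1)$. Its fixed point is the unique strict solution $(u^\eps,v^\eps)$ of \eqref{eq:full}. Equations \eqref{eq:slow} and \eqref{eq:layer} have unique strict solutions $v^0$ and $w$, and
\begin{equation}\label{eq:apriori}
\|v^0\|_\mu+\|\partial_tv^0\|_{\mu,Y}\le C|v_0|,\qquad |w(t)|\le C\e^{\omega_ft/\eps}|w_0| .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:K}, $\sL$ has Lipschitz constant $a(\eps\mu)+b\le\kappa$. Likewise,
\[
v\mapsto\e^{\cdot B}v_0+K_Bg(h^0(v),v),\qquad
w\mapsto\e^{\cdot A/\eps}w_0+K_A\big[f(u^0+w,v^0)-f(u^0,v^0)\big]
\]
are contractions of $C_\mu(Y_1)$ and $C_{\omega_f/\eps}(X_1)$, with constants $(1+L_h)b$ and $a(\omega_f)$. The three fixed points are strict solutions. The same estimates on $[0,T]$ give uniqueness. Inserting the zero function into \eqref{eq:res} bounds $v^0$ and $w$, and then \eqref{eq:slow} bounds $\partial_tv^0$.
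\end{proof}

\subsection{Approximation by the Slow Flow}
We now obtain Theorem 4.13 and Corollary 4.15 of \cite{HK}, with $c=\mu-\omega_B$ in the notation used there.

\begin{theorem}\label{thm:main}
For all $(u_0,v_0)\in X_1\times Y_1$, $\eps>0$ and $t\ge0$,
\[
|u^\eps(t)-u^{\eps,0}(t)|+|v^\eps(t)-v^0(t)|
\le C\e^{\mu t}\big(\eps|v_0|+\eps^{\delta_Y}|u_0-h^0(v_0)|\big).
\]
\end{theorem}

\begin{proof}
Let $z=(u^0+w,v^0)$. By the integral equations for $w$ and $v^0$,
\[
z-\sL z=\Big(u^0-\e^{\cdot A/\eps}u^0(0)-K_Af(u^0,v^0),\ \ K_B\big[g(u^0,v^0)-g(u^0+w,v^0)\big]\Big).
\]
By Lemma~\ref{lem:key} and \eqref{eq:apriori}, the first component has norm at most $C\eps|v_0|$ in $C_\mu(X_1)$. By \eqref{eq:apriori}, the $Y_1$-norm of the second component at time $t$ is at most $C\e^{\mu t}|w_0|$ times
\[
\int_0^t(t-s)^{\delta_Y-1}\e^{\omega_fs/\eps}\dd s
\le\int_0^\eps r^{\delta_Y-1}\dd r+\eps^{\delta_Y-1}\int_0^\infty\e^{\omega_fs/\eps}\dd s
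=C\eps^{\delta_Y}.
\]
Here we separated $t-s\le\eps$ from $t-s>\eps$. Thus $\|z-\sL z\|_\mu\le C(\eps|v_0|+\eps^{\delta_Y}|w_0|)$, and \eqref{eq:res} with $q=\kappa$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:main}
For all $(u_0,v_0)\in X_1\times Y_1$, $\eps>0$ and $t\ge0$,
\[
|u^\eps(t)-u^0(t)|+|v^\eps(t)-v^0(t)|
\le C\Big(\eps\e^{\mu t}|v_0|+\big(\eps^{\delta_Y}\e^{\mu t}+\e^{\omega_ft/\eps}\big)|w_0|\Big).
\]
\end{corollary}

\begin{proof}
Add the bound for $w$ from \eqref{eq:apriori}.
\end{proof}

\section{Slow Manifolds}\label{sec:manifolds}

\subsection{Splitting the Slow Variable}
We keep (i)--(iv). For small $\zeta\in(0,1]$, let $Y=Y_F^\zeta\oplus Y_S^\zeta$, with bounded projections $Q$ onto $Y_F^\zeta$ and $P$ onto $Y_S^\zeta$ that commute with $B$. Given numbers $0\le N_F^\zeta<N_S^\zeta$, put
\[
\lambda_F=\frac{\omega_A}\zeta+N_F^\zeta,\quad
\lambda_S=\frac{\omega_A}\zeta+N_S^\zeta,\quad
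\eta=\frac{\lambda_F+\lambda_S}2,\quad
d=\frac{N_S^\zeta-N_F^\zeta}2 .
\]
We make three further assumptions.
\begin{enumerate}[(i)]
\setcounter{enumi}{4}
\item On $Y_S^\zeta$ the semigroup $\e^{tB}$ extends to a $C_0$-group, and
\begin{align*}
|\e^{tB}y|&\le C_Bt^{\delta_Y-1}\e^{\lambda_Ft}\|y\|_{Y_{\delta_Y}}&&(t>0,\ y\in QY_{\delta_Y}),\\
|\e^{tB}y|&\le M_B\e^{\lambda_St}|y|&&(t\le0,\ y\in PY_1).
\end{align*}
\item With respect to the norm $|(x,y)|_\zeta=|x|+|Qy|+|Py|$, the map $Qg$ has Lipschitz constant $L_g$ into $Y_{\delta_Y}$, and $Pg$ has Lipschitz constant $\zeta^{\delta_Y-1}L_g$ into $Y_1$.
\item We have $\eps\eta>\omega_A$ and $q:=q_1+q_2+q_3<1$, where
\[
q_1=a(\eps\eta),\qquad q_2=\frac{L_gC_B\Gamma(\delta_Y)}{d^{\delta_Y}},\qquad q_3=\frac{\zeta^{\delta_Y-1}L_gM_B}{d}.
\]
\end{enumerate}
These conditions come from \cite[Section 5.1]{HK}, where $q_3$ carries an additional factor $\Gamma(\delta_Y)\ge1$. The bound for $Qg$ is not listed there, but it is used in the proof of \cite[Proposition 5.1]{HK}. It is automatic if $\|Q\|_{\cB(Y_{\delta_Y})}\le1$.

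Until Section~\ref{sec:reduced} we take $J=(-\infty,0]$ and write $C_\eta=C_\eta(X_1\times Y_1)$, with the norm built from $|\cdot|_\zeta\ge|\cdot|$.

\subsection{Existence}
For $p\in PY_1$, the Lyapunov--Perron map is
\[
\sL_pz=(0,\e^{\cdot B}p)+GF(z),
\]
where $F=(f,Qg,Pg)$ takes values in $X_\gamma\times QY_{\delta_Y}\times PY_1$ and
\[
G(\psi_1,\psi_2,\psi_3)(t)=\Big(K_A\psi_1(t),\ K_B\psi_2(t)+\int_0^t\e^{(t-s)B}\psi_3(s)\dd s\Big).
\]

\begin{proposition}\label{prop:exist}
The map $\sL_p$ is a $q$-contraction of $C_\eta$. Its fixed point $z_p$ satisfies
\[
\|z_p-z_{\tilde p}\|_\eta\le\ell|p-\tilde p|,\qquad \|z_p\|_\eta\le\ell|p|,\qquad\text{where }\ell=\frac{M_B}{1-q_1-q_2}.
\]
\end{proposition}

\begin{proof}
Let $m=\|z-\tilde z\|_\eta$ and $t\le0$. Estimate $K_A$ by \eqref{eq:K}, and $K_B$ in the same way with $\lambda_F$ in place of $\omega_B$. For the last integral in $G$, use (v) and $\int_t^0\e^{d(t-s)}\dd s=(1-\e^{dt})/d$. This gives
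\begin{equation}\label{eq:LP}
\e^{-\eta t}|\sL_pz(t)-\sL_{\tilde p}\tilde z(t)|_\zeta
\le(q_1+q_2)m+(1-\e^{dt})q_3m+\e^{dt}M_B|p-\tilde p| .
\end{equation}
Since $\sL_00=0$, the map $\sL_p$ acts on $C_\eta$, and it is a $q$-contraction. For two fixed points we get $m\le(q_1+q_2)m+\max\{q_3m,\,M_B|p-\tilde p|\}$. As $q<1$, this forces $m\le\ell|p-\tilde p|$. The second bound is the case $\tilde p=0$.
\end{proof}

The curve $z_p$ obeys the variation of constants formula from every initial time, so it is a strict solution of the differential equations \eqref{eq:full} on $(-\infty,0]$. The \emph{slow manifold} is the Lipschitz graph
\[
S_{\eps,\zeta}=\{\Phi(p):p\in PY_1\},\qquad \Phi(p):=z_p(0)=:\big(h_X(p),\ h_F(p)+p\big),
\]
where $h_F(p)\in QY_1$.

\subsection{Distance to the Critical Manifold}
Let $\rho=(L_fC_A\Gamma(\gamma))^{1/\gamma}$. Then $\rho<|\omega_A|$ by (iv). As in \cite[Proposition 5.3]{HK}, fix $c\in(0,1)$ and consider parameters with
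\begin{equation}\label{eq:regime}
\eps\le c\,\zeta\,(1-\rho/|\omega_A|).
\end{equation}

\begin{proposition}\label{prop:dist}
Under \eqref{eq:regime}, with $C$ depending on $c$ but not on $\eps$ or $\zeta$, we have $\ell\le C$ and
\[
\big|h_X(p)-h^0\big(h_F(p)+p\big)\big|\le C\eps|p|,\qquad |h_F(p)|\le Cd^{-\delta_Y}|p| .
\]
Consequently, $|h_X(p)-h^0(p)|+|h_F(p)|\le C\big(\eps+(N_S^\zeta-N_F^\zeta)^{-\delta_Y}\big)|p|$.
\end{proposition}

\begin{proof}
From $\eta\ge\omega_A/\zeta$ and \eqref{eq:regime} we get $\eps\eta-\omega_A\ge c\rho+(1-c)|\omega_A|>\rho$. Hence $q_1\le1-2\sigma$ for some $\sigma>0$ independent of $\eps,\zeta$. If $q_2\le\sigma$, then $1-q_1-q_2\ge\sigma$. Otherwise $d\le C$, and $1-q_1-q_2>q_3\ge L_gM_B/C$. In both cases $\ell\le C$.

Write $z_p=(u,v)$. The slow equation gives $\|\partial_tv\|_{\eta,Y}\le C\|z_p\|_\eta\le C|p|$. The function $u$ is the fixed point of the $q_1$-contraction $\tilde u\mapsto K_Af(\tilde u,v)$, and Lemma~\ref{lem:key} bounds the residual of $h^0(v)$ for this map. So \eqref{eq:res} gives $\|u-h^0(v)\|_\eta\le C\eps|p|$. Also $\|Qv\|_\eta=\|K_BQg(z_p)\|_\eta\le q_2\ell|p|$. Now set $t=0$. The last assertion follows from \eqref{eq:h}.
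\end{proof}

\subsection{Differentiability}

\begin{proposition}
If $f\colon X_1\times Y_1\to X_\gamma$ and $g\colon X_1\times Y_1\to Y_{\delta_Y}$ are $C^1$, then so is $\Phi$.
\end{proposition}

\begin{proof}
In this proof, constants may depend on $\eps$ and $\zeta$. The map $F$ is $C^1$, because $P=\e^{-B}P\e^{B}\in\cB(Y_{\delta_Y},Y_1)$. The three integrals that produce $q$ depend continuously on the weight. So there is $\nu<\eta$ such that the maps $\sL_p$ are also contractions of $C_\nu\supset C_\eta$, with a common constant and the same fixed points.

Fix $p$. The derivatives of $f$, $Qg$ and $Pg$ are bounded by their Lipschitz constants, so $r\mapsto G[\D F(z_p)r]$ has norm at most $q$ on $C_\eta$. For $\xi\in PY_1$, the equation
\[
r=(0,\e^{\cdot B}\xi)+G[\D F(z_p)r]
\]
therefore has a unique solution $r\in C_\eta$. It is linear in $\xi$, and $\|r\|_\eta\le C|\xi|$. The residual of $z_{\tilde p}+r$ for $\sL_{\tilde p+\xi}$ is $-G[F(z_{\tilde p}+r)-F(z_{\tilde p})-\D F(z_p)r]$. By \eqref{eq:res} in $C_\nu$ and the mean value inequality,
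\[
\|z_{\tilde p+\xi}-z_{\tilde p}-r\|_\nu
\le C|\xi|\sup_{\substack{t\le0\\ 0\le\theta\le1}}\e^{(\eta-\nu)t}
\big\|\D F\big(z_{\tilde p}(t)+\theta r(t)\big)-\D F\big(z_p(t)\big)\big\| .
\]
The supremum tends to $0$ as $(\tilde p,\xi)\to(p,0)$. Indeed, times $t\le-N$ contribute at most $C\e^{-(\eta-\nu)N}$. On $[-N,0]$ we have $z_{\tilde p}+\theta r\to z_p$ uniformly, the set $z_p([-N,0])$ is compact, and $\D F$ is continuous. Setting $t=0$ shows that $\Phi$ is strictly differentiable at every $p$, with $\D\Phi(p)\xi=r(0)$. Hence $\Phi$ is $C^1$.
\end{proof}

\subsection{Invariance and Attraction}
Let $U(s)=\operatorname{diag}(\e^{sA/\eps},\e^{sB})$ on $X_1\times QY_1$, and put $M=\sup_{s\ge0}\e^{-\eta s}\|U(s)\|$. This number is finite by (i) and (v), since $\omega_A/\eps<\eta$ and $\lambda_F<\eta$.

\begin{proposition}
Let $z=(u,v)$ solve \eqref{eq:full} on $[0,\infty)$, and let $p(t)=Pv(t)$. Then
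\[
|z(t)-\Phi(p(t))|\le\frac{M}{1-q}\,\e^{\eta t}\,|z(0)-\Phi(p(0))|\qquad(t\ge0).
\]
In particular, $S_{\eps,\zeta}$ is positively invariant, and it attracts exponentially if $\eta<0$.
\end{proposition}

\begin{proof}
Extend $z$ by $z(s)=z_{p(0)}(s)$ for $s<0$. The extension has a single jump, at $s=0$, equal to $j=z(0)-\Phi(p(0))\in X_1\times QY_1$. Joining the integral equations on the two half-lines gives, for all $s\in\R$,
\begin{align*}
(u,Qv)(s)&=\int_{-\infty}^sU(s-r)\big(\eps^{-1}f,\,Qg\big)(z(r))\dd r+\mathbf 1_{\{s\ge0\}}U(s)j,\\
Pv(s)&=\e^{(s-t)B}p(t)+\int_t^s\e^{(s-r)B}Pg(z(r))\dd r .
\end{align*}
In the second line we used the group property to move the initial time from $0$ to $t$. Hence the residual of $z(t+\cdot)|_{(-\infty,0]}$ for $\sL_{p(t)}$ is
\[
s\mapsto\mathbf 1_{\{t+s\ge0\}}U(t+s)j,
\]
which has weighted norm at most $M\e^{\eta t}|j|$. Estimate \eqref{eq:LP}, and with it \eqref{eq:res}, holds equally for piecewise continuous functions of finite weighted norm. Apply \eqref{eq:res} and evaluate at $s=0$.
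\end{proof}

The condition $\eta<0$ holds in the setting of \cite{HK}, where $Y_F^\zeta$ consists of rapidly decaying modes. Indeed, if $Y_S^\zeta\ne\{0\}$, then (i) and (v) give $\lambda_S\le\omega_B$, so $\eta<0$ as soon as $\lambda_F<-\omega_B$. Some decay on $Y_F^\zeta$ is necessary for attraction, as the case $f=g=0$ shows.

\subsection{The Reduced Slow Flow}\label{sec:reduced}
We return to $J=[0,\infty)$ and consider
\[
\partial_tv^0_\zeta=Bv^0_\zeta+Pg\big(h^0(v^0_\zeta),v^0_\zeta\big),\qquad v^0_\zeta(0)=Pv_0 .
\]

\begin{proposition}\label{prop:red}
Let $\lambda_F<\omega_B$ and put $\vartheta=(\omega_B-\lambda_F)^{-\delta_Y}$. Then
\[
\|v^0-v^0_\zeta\|_\mu\le C\big(|Qv_0|+\vartheta|v_0|\big).
\]
\end{proposition}

\begin{proof}
On $X_1\times PY_1$ the norms $|\cdot|$ and $|\cdot|_\zeta$ agree, and $Pg=g-Qg$ has Lipschitz constant $2L_g$ into $Y_{\delta_Y}$. So $v\mapsto\e^{\cdot B}Pv_0+K_BPg(h^0(v),v)$ is a $\kappa$-contraction of $C_\mu(PY_1)$. Its fixed point is $v_\zeta^0$, and $\|v^0_\zeta\|_\mu\le C|Pv_0|$. Insert $v^0_\zeta$ into the contraction that defines $v^0$. The residual is $-\e^{\cdot B}Qv_0-K_BQg(h^0(v^0_\zeta),v^0_\zeta)$. By (v) and (vi), its norm is at most
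\[
M_B|Qv_0|+C(\mu-\lambda_F)^{-\delta_Y}\big(|v_0|+|Qv_0|\big).
\]
Since $(\mu-\lambda_F)^{-\delta_Y}\le\min\{\vartheta,(\mu-\omega_B)^{-\delta_Y}\}$, the claim follows from \eqref{eq:res}.
\end{proof}

\begin{corollary}
Let $\lambda_F<\omega_B$. For $t\ge0$, the error $|u^\eps(t)-h^0(v^0_\zeta(t))|+|v^\eps(t)-v^0_\zeta(t)|$ is at most
\[
C\e^{\mu t}\Big(|Qv_0|+(\eps+\vartheta)|v_0|+\big(\eps^{\delta_Y}+\e^{\omega_ft/\eps}\big)|u_0-h^0(v_0)|\Big).
\]
If \eqref{eq:regime} holds and $(u_0,v_0)=\Phi(p)$, it is at most $C\e^{\mu t}(\eps+\vartheta+d^{-\delta_Y})|p|$.
\end{corollary}

\begin{proof}
Combine Corollary~\ref{cor:main}, Proposition~\ref{prop:red} and \eqref{eq:h}. For $(u_0,v_0)=\Phi(p)$, Proposition~\ref{prop:dist} gives $|v_0|\le C|p|$, $|Qv_0|\le Cd^{-\delta_Y}|p|$ and $|u_0-h^0(v_0)|\le C\eps|p|$.
\end{proof}

\section{An Example at the Endpoint}\label{sec:example}

We show that Theorem~\ref{thm:main} can fail if $\delta_X=0$ and $A$ is unbounded. The mechanism is the familiar failure of maximal regularity in the supremum norm; see \cite{JSW} for Baillon's theorem on this point.

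Let $X=\ell^1$ and $(Ax)_k=-2^kx_k$ for $k\ge1$, so that $|x|=\sum_k2^k|x_k|$ and $\|\e^{tA}\|_{\cB(X,X_1)}\le t^{-1}\e^{-t}$. Let $Y$ consist of the continuous functions $y\colon\R\to\ell^1$ whose $k$-th component is $8^{-k}$-periodic with mean zero, for every $k$. We give $Y$ the supremum norm, and let $By=y'$ be the generator of translations. For a small $\theta>0$ put
\[
f(x,y)=-\theta A\,y(0),\qquad g=0 .
\]
For $y\in Y_1$ we have $\sup|y_k|\le8^{-k}\|y'\|_Y$, and so $\sum_k4^k|y_k(0)|\le\|y'\|_Y$. Thus $f$ is linear in $y$, and has norm $O(\theta)$ both from $Y_1$ to $X_1$ and from $Y$ to $X_{-1}$. All assumptions of \cite[Section 4.3]{HK} hold with $\gamma=\delta_Y=1$ and $\delta_X=0$, and $h^0(y)=\theta y(0)$.

Choose a continuous function $\chi$ supported in $(\frac12,1)$ with $|\chi|\le1$, $\int\chi=0$ and $m:=\int\e^{-r}\chi(r)\dd r\ne0$. Let $\eps=8^{-N}$. For $k\le N$, let $y_k$ be the $\eps$-periodic function of mean zero with
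\[
y_k'(\eps-\eps r)=\chi(2^kr)\qquad(0\le r\le1),
\]
and let $y_k=0$ for $k>N$. The derivatives $y_k'$ have disjoint supports, so $\|y\|_{Y_1}$ is bounded independently of $N$.

Take $v_0=y$ and $u_0=h^0(y)$. Then $u^{\eps,0}(t)=u^0(t)=\theta y(t)$. The error $E=u^\eps-u^{\eps,0}$ solves $\partial_tE=\eps^{-1}AE-\theta y'$ with $E(0)=0$. For $k\le N$,
\[
E_k(\eps)=-\theta\eps\int_0^1\e^{-2^kr}\chi(2^kr)\dd r=-\theta m\,\eps\,2^{-k}.
\]
Hence $\|E(\eps)\|_{X_1}=\theta|m|N\eps$. This is of order $\eps\log(1/\eps)$, whereas the theorem would give $O(\eps)$.

\section{Outlook}\label{sec:outlook}

Proposition~\ref{prop:wp} and \eqref{eq:res} convert a residual bound for any trial function into an error bound that is uniform in $\eps$. Justifying a higher-order expansion or a numerical approximation of \eqref{eq:full} is thereby reduced to estimating its residual. We have not treated fast reaction systems \cite{KS}, where the damping comes from the nonlinearity, or critical manifolds with unstable normal directions. It would be interesting to know how far the same argument reaches in those settings.

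\end{document}
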